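\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Exchange of stabilities and overstability]{Exchange of Stabilities and Overstability in Internally Heated Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real function $\beta$ on $[-1,1]$, we study the linear stability of a resting Boussinesq fluid with temperature gradient $-\beta$. The two walls have arbitrary friction coefficients and Biot numbers, and are not both insulating. An argument of Spiegel, published in 1963, shows that convection cannot begin with oscillations if both walls are stress-free and isothermal, whatever $\beta$ is. We prove that this is true for no other pair of walls. In every other case, and at every Prandtl number, there is a polynomial $\beta$ with two sign changes for which the first instability, over all wavenumbers, is oscillatory. In particular, the principle of exchange of stabilities for general profiles fails between rigid isothermal walls. We also show that, next to an imperfectly conducting wall, a fluid can be linearly unstable although it is stably stratified at every height.
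\end{abstract}

\maketitle

\section{Introduction and main results}

Let a Boussinesq fluid be at rest in the layer $-1<z<1$, with a temperature $T(z)$ maintained by internal heat sources. We call the continuous function $\beta=-T'$ the \emph{profile}. The stratification is stable where $\beta<0$. For a horizontal wavenumber $a>0$, set $L:=a^2-D^2$, where $D=d/dz$. A disturbance proportional to $\e^{\sigma t}$ satisfies
\begin{equation}\label{eq:main}
 (L+\sigma/\Pra)Lw=\theta,\qquad (L+\sigma)\theta=Ra^2\beta w.
\end{equation}
Here $w$ is the vertical velocity, $\theta$ is a rescaled temperature, $R>0$ is the Rayleigh number, and $\Pra\in(0,\infty]$ is the Prandtl number. At each wall we impose
\begin{equation}\label{eq:wall}
 w=0,\qquad w''+\chi\,\partial_\nu w=0,\qquad \partial_\nu\theta+B\theta=0,
\end{equation}
where $\partial_\nu$ is the outward derivative. The friction coefficient $\chi\in[0,\infty]$ and the Biot number $B\in[0,\infty]$ may differ between the walls. A wall is stress-free if $\chi=0$ and rigid ($w'=0$) if $\chi=\infty$. It is insulating if $B=0$ and isothermal ($\theta=0$) if $B=\infty$. We call a wall \emph{ideal} if it is stress-free and isothermal. Throughout, the walls are not both insulating.

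The critical Rayleigh number is
\[
 R_c:=\inf\{R>0:\text{ for some $a>0$ there is an eigenvalue with }\Re\sigma>0\}.
\]
The principle of exchange of stabilities asserts that stability is lost through the eigenvalue $\sigma=0$. We call $\beta$ \emph{overstable} if $R_c<\infty$ and $\sigma=0$ is not an eigenvalue for any $a>0$ and any $R\le R_c$. The marginal eigenvalues at $R_c$ are then of the form $\pm i\omega$ with $\omega\ne0$; see Proposition~\ref{prop:criterion}.

For constant $\beta$ the principle is due to Pellew and Southwell \cite{PS}. Spiegel's argument, reported by Veronis \cite{Ve}, gives it for every $\beta$ when both walls are ideal. For any other wall, in particular a rigid one, that argument leaves a boundary term of unknown sign. Critical Rayleigh numbers for such walls are usually computed by setting $\sigma=0$; see \cite{SGJ,Ro} and the review \cite{Go}. The known justifications restrict the profile. They rely on closeness to a self-adjoint problem \cite{Da}, on symmetry of the linearization \cite{GS}, or on a gradient that is nowhere stabilizing \cite{He1,He2}. To our knowledge, it has remained open whether Spiegel's theorem extends to rigid walls.

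Oscillatory onset is known in models with additional structure. Two convecting layers can interact in an oscillatory way when they consist of different fluids \cite{RBR}, or when internal heating is combined with a nonlinear equation of state \cite{NA}. Resonance between two unstable sublayers is also studied numerically in \cite{St}. Welander and Holm\aa ker \cite{WH} found that a diffusive time lag can destabilize a stably stratified fluid whose thermal expansion coefficient varies. We use both of these mechanisms, resonance and diffusive lag. In \eqref{eq:main}, however, $\beta$ is the only variable coefficient, so by Spiegel's theorem neither can act without help from a wall.

\subsection{The walls for which stabilities are exchanged}

The first theorem decides the question for every pair of walls.

\begin{theorem}\label{thm:main}
Let $0<\Pra\le\infty$.
\begin{enumerate}
\item[(a)] If both walls are ideal, then for every profile all eigenvalues with $\Re\sigma\ge0$ are real.
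\item[(b)] If at least one wall is not ideal, then there is an overstable polynomial profile with exactly two zeros in $[-1,1]$, both simple. All profiles sufficiently close to it in the uniform norm are overstable.
\end{enumerate}
\end{theorem}

Part (a) is Spiegel's theorem. Part (b) includes the rigid--rigid and rigid--free layers with fixed wall temperatures.

The profile in (b) has two thin unstable layers, separated by a strongly stable barrier. We tune them to have the same critical wavenumber and Rayleigh number. The problem then reduces to a $2\times2$ determinant, and the onset is oscillatory if its off-diagonal entries have opposite signs. The main step is to show that a single non-ideal wall makes this possible, however distant it is.

\subsection{Instability of a stable stratification}

Next to a wall that is not isothermal, no unstable layer is needed.

\begin{theorem}\label{thm:stable}
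There is an absolute constant $\Pra_0>0$ with the following property. Suppose that one wall has $B<\infty$, and that either
\[
 \chi<\infty\text{ at this wall and }\Pra<\infty,\qquad\text{or}\qquad \Pra<\Pra_0 .
\]
Then there is an overstable polynomial profile with $\beta<0$ on $[-1,1]$.
\end{theorem}

Thus static stability does not imply linear stability, even for a one-component fluid with constant material properties. Both theorems also hold when $\beta$ multiplies the buoyancy term instead of the advection term, as it does for variable gravity. That change transposes the kernel in \eqref{eq:det} below and leaves the determinant unchanged.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:det} reduces both theorems to profiles made of point masses.
\item Section~\ref{sec:cells} constructs the two coupled layers and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}.
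\item Appendices~\ref{app:kernel} and~\ref{app:deep} contain the estimates for the Green's functions.
\end{itemize}

\subsection*{Future directions}
Two questions are not answered here.
\begin{itemize}
\item Can a profile with one sign change be overstable between rigid isothermal walls? This class contains the linear profiles of uniform heating, about which Theorem~\ref{thm:main}(b) says nothing.
\item Our profiles come from nested limits and have very large gradients. We do not estimate how moderate an overstable profile can be, or how large $\Pra_0$ is.
\end{itemize}

\section{The characteristic determinant}\label{sec:det}

Stretching the layer to $(-H,H)$ replaces $(a,\sigma,R,\chi,B)$ by $(a/H,\sigma/H^2,R/H^4,\chi/H,B/H)$. This preserves overstability and non-ideality. We may therefore take $H$ large, provided that our estimates are uniform in $\chi$ and $B$. The reflection $z\mapsto-z$ allows us to interchange the walls. We write
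\[
 \lambda:=Ra^2,\qquad \cP_\sigma:=(L+\sigma)(L+\sigma/\Pra)L .
\]
Let $s_\sigma$ solve $\cP_\sigma s_\sigma=0$, with $s_\sigma^{(j)}(0)=0$ for $j\le4$ and $s_\sigma^{(5)}(0)=1$. This function is odd and entire.

\subsection{The Green's function}

Let $g$ be the Green's function of $L+\sigma$ with the thermal conditions in \eqref{eq:wall}. Let $G$ be that of $(L+\sigma/\Pra)L$ with the mechanical conditions. Their composition $K=K_{\sigma,a}:=Gg$ is the Green's function of $\cP_\sigma$, and \eqref{eq:main} becomes $w=\lambda K\beta w$. The kernels $G$ and $g$ are symmetric, but in general $K$ is not.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item[(a)] The kernel $K$ exists and is analytic in $(\sigma,a)$ near $\{\Re\sigma\ge0,\ a\ge0\}$. The function $K(z,z')+\frac12s_\sigma(|z-z'|)$ is entire in $(z,z')$.
\item[(b)] There is $c>0$, depending on $H$ and the walls, such that every eigenvalue with $\Re\sigma\ge0$ satisfies $|\sigma+a^2+c|\,(a^2+c)^2\le Ra^2\|\beta\|_\infty$.
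\item[(c)] If $a,H\ge1$, then $|K_{0,a}(z,z')|\le2a^{-5}$.
\item[(d)] The kernel $K_{0,a}$ is totally nonnegative: $\det(K_{0,a}(x_i,y_j))\ge0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$.
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:kernel} for the proof. Total positivity was brought into convection theory by Yudovich \cite{Yu}, and was applied to sign-changing weights in \cite{BY}.

For a finite real measure $\beta$, define the Fredholm determinant
\begin{equation}\label{eq:det}
 \Delta(\sigma,a,R;\beta):=\sum_{n\ge0}\frac{(-\lambda)^n}{n!}\int\det\bigl(K(z_i,z_j)\bigr)_{i,j\le n}\,d\beta(z_1)\cdots d\beta(z_n).
\end{equation}
It vanishes exactly when $w=\lambda K\beta w$ has a nonzero continuous solution. If $\beta=\sum b_j\delta_{z_j}$, then $\Delta=\det(\delta_{ij}-\lambda K(z_i,z_j)b_j)$.

\subsection{Reduction to point masses}

\begin{proposition}\label{prop:criterion}
Suppose that a finite real measure $\beta$ and numbers $a_0,R_1>0$ satisfy:
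\begin{enumerate}
\item[(i)] $\Delta(0,a,R;\beta)\ne0$ for all $a>0$ and $0\le R\le R_1$;
\item[(ii)] $\Delta(\sigma,a_0,R_1;\beta)=0$ for some $\sigma$ with $\Re\sigma>0$.
\end{enumerate}
Let $\beta_k$ be continuous profiles, bounded in $L^1$, which converge weakly to $\beta$. Then $\beta_k$ is overstable for large $k$. Every overstable profile has a nonzero purely imaginary eigenvalue at $R=R_c$.
\end{proposition}

\begin{proof}
By Hadamard's inequality, the series \eqref{eq:det} converges uniformly in $k$. Hence $\Delta(\cdot\,;\beta_k)\to\Delta(\cdot\,;\beta)$ locally uniformly, and Hurwitz's theorem preserves (ii). By Lemma~\ref{lem:kernel}(a) and (c), $R_1a^2\|K_{0,a}\|_\infty\|\beta_k\|_1<1$ for $a$ outside a fixed compact subset of $(0,\infty)$. So (i) is preserved as well. Together, (i) and (ii) give overstability.

For the last assertion, Lemma~\ref{lem:kernel}(b) shows that unstable eigenvalues have a limit point as $R\downarrow R_c$, at some $a>0$. The limit cannot have positive real part, since it would then persist for $R<R_c$. It is nonzero by overstability.
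\end{proof}

The next lemma gives a range in which (i) holds regardless of the strength of the stable layers.

\begin{lemma}\label{lem:screen}
Let $\beta=b_+\delta_{x_+}+b_-\delta_{x_-}-\sum_jn_j\delta_{y_j}$, where $b_\pm,n_j\ge0$ and $x_-<y_j<x_+$. If
\[
 \lambda b_+K_{0,a}(x_+,x_+)+\lambda b_-K_{0,a}(x_-,x_-)<1,
\]
then $\Delta(0,a,R;\beta)>0$.
\end{lemma}

\begin{proof}
Write $[S]$ for the principal minor of $K_{0,a}$ on a finite set $S$. Expansion in principal minors gives
\[
 \Delta=\sum_{S\subset\{y_j\}}\prod_{y_j\in S}(\lambda n_j)\Bigl([S]-\lambda b_+[S\cup\{x_+\}]-\lambda b_-[S\cup\{x_-\}]+\lambda^2b_+b_-[S\cup\{x_+,x_-\}]\Bigr).
\]
The determinant of a totally nonnegative matrix is at most the product of a leading principal minor and its complementary principal minor \cite[Chapter~II]{GK}. Thus $[S\cup\{x_\pm\}]\le K(x_\pm,x_\pm)[S]$. Every summand is therefore nonnegative, and the one with $S=\varnothing$ is positive.
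\end{proof}

\section{Two weakly coupled cells}\label{sec:cells}

An infinitely strong stable point layer forces $w$ to vanish at its position. Three such layers close together nearly cut the fluid into two independent cells. We first compute the remaining coupling and then arrange its sign.

\subsection{Cutting the layer}

The \emph{upper cell} is the problem for $\cP_\sigma$ on $(0,H)$ with $v=v'=v''=0$ at $0$. At $H$ we impose \eqref{eq:wall}, with $\theta=(L+\sigma/\Pra)Lv$. The \emph{lower cell} on $(-H,0)$ is defined in the same way.

\begin{lemma}\label{lem:cell}
For $\sigma=0$, $a\ge0$ and any wall, the homogeneous cell problem has only the zero solution.
\end{lemma}

\begin{proof}
Let $v$ be a real solution in the upper cell. Put $S(z)=\sinh(az)/a$, with $S(z)=z$ if $a=0$. The function $\theta=L^2v$ satisfies $L\theta=0$ and the thermal condition at $H$. After a change of sign, either $\theta\equiv0$ or $\theta>0$ on $[0,H)$. The function $f=-Lv$ satisfies $f''-a^2f=\theta$ and $f(0)=0$. Hence
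\[
 (f/S)'=S^{-2}\int_0^zS\theta,\qquad 0=v(H)=\int_0^Hf(t)S(H-t)\,dt .
\]
If $\theta\equiv0$, these identities give $f=0$ and $v=0$. Otherwise $f/S$ is strictly increasing. Then $f$ changes sign once, from negative to positive, and $v''(H)=f(H)>0$. Since $S'(H-t)/S(H-t)$ is strictly increasing in $t$, also $v'(H)=\int_0^Hf(t)S'(H-t)\,dt>0$. This contradicts the mechanical condition.
\end{proof}

Let $C(z,z')$ be the Green's function of the cell containing $z$ and $z'$, and set $C(z,z')=0$ if $zz'<0$. Define the jumps
\[
 \varphi(z'):=\bigl[\partial_z^3C(z,z')\bigr]_{z=0-}^{z=0+},\qquad
 \psi(z):=\bigl[\partial_{z'}^3C(z,z')\bigr]_{z'=0-}^{z'=0+}.
\]
For $S_\eta=\{-\eta,0,\eta\}$, the Green's function constrained to vanish on $S_\eta$ is
\[
 K^\eta(z,z'):=K(z,z')-K(z,S_\eta)K(S_\eta,S_\eta)^{-1}K(S_\eta,z').
\]

\begin{lemma}\label{lem:pins}
Fix $H$ and $z,z'\ne0$. For small $\eta>0$, the matrix $K(S_\eta,S_\eta)$ is invertible and
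\begin{equation}\label{eq:pins}
 K^\eta(z,z')=C(z,z')-\tfrac7{30}\,\eta\,\psi(z)\varphi(z')+O(\eta^2).
\end{equation}
This holds uniformly for $(\sigma,a)$ in a complex neighbourhood of any compact subset of $\{0\}\times(0,\infty)$. At $\sigma=0$,
\begin{equation}\label{eq:Cpos}
 C(z,z')\ge0,\qquad C(z,z)\le K(z,z).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(a), $K$ is of class $C^4$. For $0\le i,j\le2$, put
\[
 \Gamma_{ij}=\partial_z^i\partial_{z'}^jK(0,0),\qquad X_j(z)=\partial_{z'}^jK(z,0),\qquad Y_i(z')=\partial_z^iK(0,z').
\]
If $\Gamma c=0$, then $\sum c_jX_j$ solves both homogeneous cell problems, so it vanishes. Applying $\cP_\sigma$ gives $\sum(-1)^jc_j\delta^{(j)}=0$. Thus $\Gamma$ is invertible. Uniqueness in the cells also gives
\[
 C(z,z')=K(z,z')-X(z)^T\Gamma^{-1}Y(z').
\]
The functions $X_0,X_1,Y_0,Y_1$ are of class $C^3$, whereas $X_2'''$ and $Y_2'''$ jump by $-1$ at the origin. Therefore $\varphi=(\Gamma^{-1}Y)_2$ and $\psi=(X^T\Gamma^{-1})_2$.

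The kernel $K^\eta$ does not change if the three point evaluations are replaced by
\[
 d_0f=f(0),\qquad d_1f=\frac{f(\eta)-f(-\eta)}{2\eta},\qquad d_2f=\frac{f(\eta)-2f(0)+f(-\eta)}{\eta^2}.
\]
For smooth $f$ we have $d_jf=f^{(j)}(0)+O(\eta^2)$. The singular part of $K$ is $-|z-z'|^5/240+O(|z-z'|^7)$. Its contribution to $(d_i\otimes d_j)K$ is $O(\eta^{5-i-j})$, which is $O(\eta^2)$ unless $i=j=2$. In that case it equals
\[
 -\frac{2\cdot2^5-8}{240}\,\eta+O(\eta^3)=-\frac7{30}\,\eta+O(\eta^3).
\]
So, up to $O(\eta^2)$, only $\Gamma_{22}$ changes. Expanding the inverse gives \eqref{eq:pins}.

At $\sigma=0$, and for $z,z'$ on the same side of $S_\eta$, the number $K^\eta(z,z')$ is a quotient of two nonnegative minors. The determinant inequality used in Lemma~\ref{lem:screen} gives $K^\eta(z,z)\le K(z,z)$. Letting $\eta\to0$ proves \eqref{eq:Cpos}.
\end{proof}

\subsection{Deep cells}

Let $k$ be the convolution on $(0,\infty)$ of the three functions $\e^{-\kappa_jt}$, where
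\[
 \kappa_1=a,\qquad\kappa_2=\sqrt{a^2+\sigma},\qquad\kappa_3=\sqrt{a^2+\sigma/\Pra}.
\]
Then $k(t)=t^2/2+O(t^3)$, and $k(t)=t^2\e^{-at}/2$ at $\sigma=0$. Since $\cP_\sigma=\prod_j(\kappa_j-D)\prod_j(\kappa_j+D)$, the upper cell of infinite depth has the Green's function
\begin{equation}\label{eq:Cinf}
 C^\infty(z,z')=\int_0^{\min(z,z')}k(z-t)k(z'-t)\,dt,\qquad \partial_z^3C^\infty(0,z')=k(z').
\end{equation}
At $\sigma=0$ we have $a^2C^\infty(x,x)=x^3F(ax)$, where
\[
 F(a):=\frac{a^2}4\int_0^1t^4\e^{-2at}\,dt .
\]

\begin{lemma}\label{lem:deep}
As $H\to\infty$, the following hold uniformly in the wall parameters, both for $C(z,z')$ and for $C(-z,-z')$, where $z,z'>0$.
\begin{enumerate}
\item[(a)] $C-C^\infty=\sum_{i,j=0}^2c_{ij}s_\sigma^{(i)}(z)s_\sigma^{(j)}(z')$, and $c_{ij}\to0$ uniformly for $(\sigma,a)$ in a complex neighbourhood of any compact subset of $\{0\}\times(0,\infty)$.
\item[(b)] At $\sigma=0$, $a^2C(x,x)\to x^3F(ax)$ uniformly in $a>0$ and $\frac12\le x\le2$.
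\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:deep}. We need three properties of the limit at $\sigma=0$. First, $\partial_\sigma k<0$, so $\partial_\sigma C^\infty(x,x)<0$. Second,
\[
 \frac{aF'(a)}{F(a)}=\frac1{I(a)}-3,\qquad I(a):=\int_0^1t^4\e^{2a(1-t)}\,dt .
\]
Here $I'>0$, $I(0)=\frac15$ and $I(2)>\frac15+\frac4{30}=\frac13$. Thus $F$ has a unique critical point $a_*$. It lies in $(0,2)$ and is a nondegenerate maximum.

Third, the function $s:=s_0$ satisfies
\begin{equation}\label{eq:s}
 \e^{-az}s(z)=\frac14\int_0^z(z-t)^2t^2\e^{-2at}\,dt,\qquad
 \e^{-az}(s''-a^2s)(z)=\int_0^z(z-t)\,t\,\e^{-2at}\,dt .
\end{equation}
It follows that
\begin{equation}\label{eq:margin}
 C^\infty(1,1)-\e^{-a}s(1)=\frac14\int_0^1t^2(2t-1)\e^{-2at}\,dt>0\qquad(0<a\le2).
\end{equation}
To see the sign, pair $t>\frac12$ with $1-t$ and use $\log\frac t{1-t}>2(2t-1)$.

\subsection{Coupling coefficients of opposite sign}

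From now on the upper wall is not ideal. At $\sigma=0$, write $u_j=(D^2-a^2)^ju$ and describe Cauchy data by $(u,u',u_1,u_1',u_2,u_2')$. The Lagrange bracket
\[
 [u,v]:=\sum_{i+j=2}(u_i'v_j-u_iv_j')
\]
is a nondegenerate skew form on Cauchy data, and $[u,v]'=u_3v-uv_3$. Set
\[
 (\alpha_0,\alpha_1)=\frac{(\chi,1)}{1+\chi},\qquad(\gamma_0,\gamma_1)=\frac{(B,1)}{1+B},
\]
with the limiting values if $\chi$ or $B$ is infinite. The wall conditions define the three-dimensional space
\[
 \Pi=\{u=0,\quad\alpha_1u_1+\alpha_0u'=0,\quad\gamma_1u_2'+\gamma_0u_2=0\}.
\]
The adjoint conditions define its annihilator $\Pi^\perp$ under the bracket.

\begin{lemma}\label{lem:wall}
The functional $\varepsilon(u):=\alpha_1\gamma_1u_1+\alpha_0\gamma_1u'+\alpha_0\gamma_0u$ is nonzero, and it vanishes on $\Pi$ and on $\Pi^\perp$. Moreover, $\Pi\cap\Pi^\perp$ is spanned by a vector $\mathbf e$ with $[u,\mathbf e]=\varepsilon(u)$ for all $u$.
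\end{lemma}

\begin{proof}
The three coefficients vanish together only if $\alpha_0=\gamma_1=0$, which describes the ideal wall. Take $\mathbf e=(0,0,0,-\alpha_1\gamma_1,\alpha_0\gamma_1,-\alpha_0\gamma_0)$. Substitution shows that $[u,\mathbf e]=\varepsilon(u)$, that $\mathbf e\in\Pi$, and that $\varepsilon=0$ on $\Pi$. Hence $\varepsilon=0$ on $\Pi^\perp$ and $\mathbf e\in\Pi^\perp$.

The vectors $(0,-\alpha_1,\alpha_0,0,0,0)$ and $(0,0,0,1,\gamma_1,-\gamma_0)$ belong to $\Pi$, and their bracket is $-\alpha_0-\alpha_1\gamma_1\ne0$. A nonzero skew form on a three-dimensional space has a one-dimensional kernel. Thus $\dim(\Pi\cap\Pi^\perp)=1$.
\end{proof}

We now insert a stable layer $-n\delta_y$ with $0<y<1$. Its effect on a Green's function $M$ is to replace it by
\begin{equation}\label{eq:spring}
 M_n(z,z'):=M(z,z')-\frac{M(z,y)M(y,z')}{M(y,y)+(\lambda n)^{-1}} .
\end{equation}
The unstable layers will be placed at $z=1$ and $z=-\ell$. Define
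\begin{align*}
 E_+(\sigma,a,R)&:=\lambda C_n(1,1),& E_-(\sigma,a,R)&:=\lambda C(-\ell,-\ell),\\
 p&:=\partial_z^3C_n(0+,1),& p^\dagger&:=\partial_{z'}^3C_n(1,0+).
\end{align*}

\begin{proposition}\label{prop:cells}
There are $y,H,n,\ell,a_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] On $\{a>0,\ 0<R\le1\}$, each function $E_\pm(0,a,R)$ has a positive maximum, attained only at $(a_0,1)$. At $(0,a_0,1)$,
\[
 \partial_a^2E_\pm<0,\qquad\partial_RE_\pm>0,\qquad\partial_\sigma E_\pm<0 .
\]
\item[(b)] At $(0,a_0,1)$ we have $pp^\dagger<0$ and $\varphi(-\ell)\psi(-\ell)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The maximum in the upper cell.} Fix a small complex neighbourhood of $(\sigma,a,R)=(0,a_*,1)$ on which $\Re\lambda>0$. Choose $y$ small and then $H$ large. By \eqref{eq:Cinf} and Lemma~\ref{lem:deep}(a),
\begin{equation}\label{eq:smally}
 C(y,y)=\frac{y^5}{20}+O(y^6),\qquad C(1,y),\ C(y,1)=\frac{k(1)y^3}6+O(y^4).
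\end{equation}
The denominator in \eqref{eq:spring} has real part at least $y^5/40$. Hence $E_+=\lambda C^\infty(1,1)+O(y)$, uniformly in $n\in[0,\infty]$. Cauchy's estimates give the three derivative inequalities in a fixed real neighbourhood of $(0,a_*,1)$. In particular, $E_+(0,\cdot\,,1)$ has a unique maximizer $a(n)$ there. It is continuous in $n\in[0,\infty]$, and $a(n)=a_*+O(y)$.

For finite $n$, \eqref{eq:Cpos} and Lemma~\ref{lem:deep}(b) give
\[
 E_+(0,a,R)\le\lambda C(1,1)\le RF(a)+o(1)\qquad(H\to\infty),
\]
uniformly in $a>0$ and $R\le1$. Outside the fixed neighbourhood this is smaller than $F(a_*)$ by a fixed amount. So $(a(n),1)$ is the only global maximizer.

\emph{The sign of $pp^\dagger$.} Evaluate everything at $(0,a(n),1)$. At $n=0$, both $p$ and $p^\dagger$ are close to $k(1)>0$. At $n=\infty$, by \eqref{eq:Cinf} and \eqref{eq:smally}, both equal
\[
 k(1)-\frac{(y^2/2)\,k(1)y^3/6}{y^5/20}+O(y)=-\frac23k(1)+O(y)<0 .
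\]
Thus $n\mapsto(p,p^\dagger)$ is a path from the first quadrant to the third. If it avoids the origin, then $pp^\dagger<0$ at some $n\in(0,\infty)$.

Suppose that $p=p^\dagger=0$ for some $n\in(0,\infty)$. Put $v=C_n(\cdot\,,1)$, $v^\dagger=C_n(1,\cdot)$ and $m=C_n(1,1)$. By \eqref{eq:margin}, $m>\e^{-a}s(1)$ when $y$ is small. Both functions solve
\begin{equation}\label{eq:ode}
 (D^2-a^2)^3u=\bigl(\lambda n\,\delta_y-m^{-1}\delta_1\bigr)u\qquad\text{on }(0,H),
\end{equation}
and both vanish at $0$ together with three derivatives. Their Cauchy data at $H$ lie in $\Pi$ and $\Pi^\perp$, respectively.

Let $u$ be the solution of \eqref{eq:ode} that equals $s$ near $0$. For $z>1$,
\[
 u=f_0+\lambda n\,s(y)f_y,\qquad f_t(z):=s(z-t)-m^{-1}s(1-t)s(z-1).
\]
Set $h=\alpha_1\gamma_1(s''-a^2s)+\alpha_0\gamma_1s'+\alpha_0\gamma_0s$. By \eqref{eq:s}, the functions $\e^{-az}h(z)$ and $\e^{-az}s(z)$ are positive and increasing for $z>0$. Evaluating $\varepsilon$ at $H$, we obtain for $t\in\{0,y\}$
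\[
 \varepsilon(f_t)=h(H-t)-\frac{s(1-t)}m\,h(H-1)
 \ge\e^{a(1-t)}h(H-1)\Bigl(1-\frac{\e^{-a}s(1)}m\Bigr)>0 .
\]
Hence $\varepsilon(u)>0$.

The solutions of \eqref{eq:ode} that vanish at $0$ with three derivatives form a plane. This plane contains $u$, so $\varepsilon$ vanishes on exactly one line in it. By Lemma~\ref{lem:wall}, that line contains $v$ and $v^\dagger$. Since $v(1)=v^\dagger(1)=m>0$, we conclude that $v=v^\dagger$. The data of $v$ at $H$ are therefore $c\,\mathbf e$ for some $c$.

The bracket of two solutions of \eqref{eq:ode} is constant, including across the point masses. Comparing its values at $H$ and at $0$ gives
\[
 c\,\varepsilon(u)=[u,v]=v(0)=0 .
\]
Thus $c=0$ and $v\equiv0$, which contradicts $m>0$. We can therefore fix $n$ with $pp^\dagger<0$, and we set $a_0=a(n)$.

\emph{The lower cell.} For large $H$ and $\frac12\le\ell\le2$, Lemma~\ref{lem:deep} gives the assertions in (a) for $E_-$, with a maximizer $a_-(\ell)$ in place of $a_0$. This maximizer is continuous in $\ell$ and uniformly close to $a_*/\ell$. Since $a_0$ is close to $a_*$, there is an $\ell$ with $a_-(\ell)=a_0$. Finally, $\varphi(-\ell)$ and $\psi(-\ell)$ are both close to $k(\ell)>0$.
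\end{proof}

\subsection{The oscillatory onset}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) At ideal walls $w=Lw=L^2w=0$. Pair $\cP_\sigma w=\lambda\beta w$ with $w$ and take imaginary parts:
\[
 \Im\sigma\,\Bigl((1+\Pra^{-1})\|Lw\|^2+2\Pra^{-1}\Re\sigma\,\langle Lw,w\rangle\Bigr)=0 .
\]
The second factor is positive when $\Re\sigma\ge0$.

(b) Fix the parameters of Proposition~\ref{prop:cells}, and put $x_+=1$, $x_-=-\ell$. For small $\eta$ and $i,j\in\{+,-\}$, let $\mathsf M_{ij}=\lambda K^\eta_n(x_i,x_j)$, with the notation \eqref{eq:spring}. Choose $b_\pm=1/\mathsf M_{\pm\pm}(0,a_0,1)>0$, and consider the measure
\begin{equation}\label{eq:beta}
 \beta_{\eta,N}:=b_+\delta_1+b_-\delta_{-\ell}-n\delta_y-N(\delta_{-\eta}+\delta_0+\delta_\eta).
\end{equation}
We verify the hypotheses of Proposition~\ref{prop:criterion} with $R_1=1+\eta^{3/2}$.

The numbers $b_\pm$ stay bounded as $\eta\to0$. By Lemmas~\ref{lem:kernel} and~\ref{lem:screen}, all zeros of $\Delta(0,a,R;\beta_{\eta,N})$ with $R\le2$ lie in a compact set $Q\subset(0,\infty)\times(0,2]$, independent of $\eta$ and $N$. For fixed small $\eta$, taking Schur complements gives
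\begin{equation}\label{eq:Nlimit}
 (\lambda N)^{-3}\Delta\longrightarrow\det K(S_\eta,S_\eta)\,\bigl(1+\lambda nK^\eta(y,y)\bigr)\,\mathcal D_\eta\qquad(N\to\infty),
\end{equation}
where
\[
 \mathcal D_\eta=f_+f_--b_+b_-\mathsf M_{+-}\mathsf M_{-+},\qquad f_\pm:=b_\pm\mathsf M_{\pm\pm}-1 .
\]
The convergence is uniform on $\{0\}\times Q$ and near $(0,a_0,1)$, and the first two factors in the limit do not vanish there. By Hurwitz's theorem, it suffices to prove (i) on $Q$, and (ii) near $\sigma=0$, for $\mathcal D_\eta$.

By Lemma~\ref{lem:pins}, $f_\pm=E_\pm/E_\pm(0,a_0,1)-1+O(\eta)$, and this expansion may be differentiated. By construction $f_\pm(0,a_0,1)=0$. The same lemma gives
\[
 \mathsf M_{+-}=-\tfrac7{30}\eta\lambda\,p^\dagger\varphi(-\ell)+O(\eta^2),\qquad
 \mathsf M_{-+}=-\tfrac7{30}\eta\lambda\,\psi(-\ell)\,p+O(\eta^2).
\]
Consequently
\begin{equation}\label{eq:Deta}
 \mathcal D_\eta=f_+f_-+\eta^2\tau+O(\eta^3),
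\end{equation}
where $\tau$ is analytic and independent of $\eta$. Proposition~\ref{prop:cells}(b) says that $\tau_0:=\tau(0,a_0,1)>0$.

\emph{There is no stationary mode.} Suppose that $\mathcal D_\eta(0,a,R)=0$ along a sequence $\eta\to0$, with $(a,R)\in Q$ and $R\le R_1$. Then $f_+f_-\to0$, so $(a,R)\to(a_0,1)$ by Proposition~\ref{prop:cells}(a). Now \eqref{eq:Deta} gives
\begin{equation}\label{eq:neg}
 f_+f_-\le-\tfrac12\tau_0\eta^2 .
\end{equation}
In particular, one of $f_\pm$ is positive. Since $\partial_af_\pm(0,a_0,1)=O(\eta)$, the derivative inequalities give constants $c_1,c_2>0$ such that
\[
 f_\pm(0,a,R)\le c_1\bigl(\eta|a-a_0|+\eta^{3/2}\bigr)-c_2\bigl((a-a_0)^2+(1-R)_+\bigr).
\]
It follows that $(a-a_0)^2+|R-1|=O(\eta^{3/2})$. Taylor's formula then gives $f_\pm=O(\eta^{3/2})$ for both signs, which contradicts \eqref{eq:neg}.

\emph{There is a growing mode.} Take $a=a_0$, $R=R_1$ and $\sigma=\eta\zeta$, with $\zeta$ bounded. Let $r_\pm=\partial_R\log E_\pm>0$ and $q_\pm=-\partial_\sigma\log E_\pm>0$, evaluated at $(0,a_0,1)$. Then
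\[
 \eta^{-2}\mathcal D_\eta=(q_+\zeta-r_+\sqrt\eta)(q_-\zeta-r_-\sqrt\eta)+\tau_0+O(\eta).
\]
By Rouch\'e's theorem, this function has zeros
\[
 \zeta=\pm i\sqrt{\frac{\tau_0}{q_+q_-}}+\frac{\sqrt\eta}2\Bigl(\frac{r_+}{q_+}+\frac{r_-}{q_-}\Bigr)+O(\eta).
\]
Their real parts are positive for small $\eta$. Fix such an $\eta$ and then a large $N$. The measure \eqref{eq:beta} now satisfies (i) and (ii).

\emph{A polynomial profile.} Choose $z_-\in(-\ell,-\eta)$ and $z_+\in(y,1)$. Then $\beta_{\eta,N}=(z-z_-)(z-z_+)\mu$ for a positive measure $\mu$. By mollification and the Weierstrass theorem, $\mu$ is a weak limit of strictly positive polynomials of bounded mass on $[-H,H]$. Proposition~\ref{prop:criterion} gives an overstable polynomial whose only zeros in $[-H,H]$ are $z_\pm$. As the proof of that proposition shows, this polynomial itself satisfies (i) and (ii). A second application proves the assertion about nearby profiles.
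\end{proof}

\section{Stable stratification}\label{sec:stable}

Here we place a weak stable layer near the wall and many stable layers far from it. The distant layers carry a gravity wave. The nearby layer supplies more energy to this wave than the others dissipate.

\subsection{The half-space kernel}

Shift the layer to $(0,2H)$, with the wall that has $B<\infty$ at $z=0$. As $H\to\infty$, this wall becomes insulating. It also becomes stress-free, unless it is rigid. Put
\[
 g^\pm_\kappa(z,t):=\frac{\e^{-\kappa|z-t|}\pm\e^{-\kappa(z+t)}}{2\kappa}.
\]
In the half-space with a stress-free insulating wall,
\[
 g=g^+_{\kappa_2},\qquad G=\frac{\Pra}\sigma\bigl(g^-_a-g^-_{\kappa_3}\bigr).
\]
For a rigid wall, formula \eqref{eq:friction} shows that one must subtract from $G$ the kernel
\[
 \frac{\Pra}\sigma\,\frac{(\e^{-az}-\e^{-\kappa_3z})(\e^{-at}-\e^{-\kappa_3t})}{\kappa_3-a}.
\]
For fixed $a>0$, the kernel $K(z,z')$ of the layer converges to the half-space kernel $Gg$, locally uniformly in $\Re\sigma>0$. Indeed, the energy identities in Appendix~\ref{app:kernel} exclude decaying homogeneous solutions at either wall. In bases of solutions that decay away from each wall, the matrix of the six boundary conditions therefore tends to an invertible block-diagonal matrix.

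Let $M(z,z')$ be the limit of $(\sigma^2/\Pra)(Gg)(z,z')$ as $a\to0$. In the stress-free case,
\begin{equation}\label{eq:M}
 M(z,z')=\min(z,z')-g^+_\kappa(z,z')+\frac{\e^{-\kappa z'}}\kappa
 -\sigma\int_0^\infty g^-_{\kappa'}(z,t)\,g^+_\kappa(t,z')\,dt,
\end{equation}
where $\kappa=\sqrt\sigma$ and $\kappa'=\sqrt{\sigma/\Pra}$. The first three terms equal $\sigma\int_0^\infty\min(z,t)g^+_\kappa(t,z')\,dt$. To check this, apply $\sigma-\partial_{z'}^2$ and note that the derivative at $z'=0$ vanishes.

As $\Pra\to0$, the last term of \eqref{eq:M} tends to zero, and so does the correction for a rigid wall. We allow $\Pra=0$ in \eqref{eq:M} by omitting the last term.

\subsection{An amplified gravity wave}

\begin{proposition}\label{prop:wave}
Let $0\le\Pra<\infty$, and let $M$ be given by \eqref{eq:M}. There are finitely many points $z_j>0$ and weights $r_j>0$ such that
\begin{equation}\label{eq:wavedet}
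 \det\bigl(\delta_{ij}+\sigma^{-2}M(z_i,z_j)r_j\bigr)
\end{equation}
has a zero with $\Re\sigma>0$.
\end{proposition}

\begin{proof}
We work on the arc $\sigma=i\e^{-it}$, $0\le t\le\pi/8$. Take $z_0=1$ with a small weight $r$. For $1\le j\le n$, take $z_j=jZ$ with a common weight $r'$. As $Z\to\infty$, formula \eqref{eq:M} gives, uniformly on the arc and for $i,j\ge1$,
\[
 M(1,z_j)\to1,\qquad M(z_i,1)\to1+\frac{\e^{-\kappa}}\kappa,\qquad
 M(z_i,z_j)=Z\min(i,j)-d(\sigma)\delta_{ij}+o(1).
\]
Here $d(\sigma)=\frac1{2\kappa}+\frac{\kappa}{2\kappa'(\kappa+\kappa')}$, with the second term omitted if $\Pra=0$.

Eliminating the row and column of $z_0$ turns \eqref{eq:wavedet} into a nonzero multiple of $\det(I+r'\sigma^{-2}A)$, where
\[
 A_{ij}=Z\min(i,j)-d(\sigma)\delta_{ij}-\Lambda(\sigma)+o(1),\qquad
 \Lambda(\sigma):=\frac{r\,(1+\e^{-\kappa}/\kappa)}{\sigma^2+rM(1,1)} .
\]
At $\sigma=i$ we have $\kappa=\e^{i\pi/4}$, and so
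\[
 \Im\Lambda(i)=r\,\e^{-1/\sqrt2}\sin\Bigl(\frac1{\sqrt2}+\frac\pi4\Bigr)+O(r^2).
\]
Fix $r$ so small that this is positive.

Let $\mu_0$ be the largest eigenvalue of $(\min(i,j))_{i,j\le n}$. It is simple and has a positive unit eigenvector $\xi$. Testing with the constant vector gives $\mu_0\ge n^2/3$, while $\mu_0\le n(\sum_j\xi_j)^2$. Hence $(\sum_j\xi_j)^2\ge n/3$. By first-order perturbation theory for $A/Z$, the matrix $A$ has an eigenvalue
\[
 \mu(\sigma)=Z\mu_0-d(\sigma)-\Lambda(\sigma)\Bigl(\sum_j\xi_j\Bigr)^2+o(1),
\]
which is continuous on the arc. Since $d$ and $\Lambda$ do not depend on $n$, we can fix $n$ so that $\Im\mu(i)<0$ for all large $Z$.

For large $Z$, the number $-\sigma^{-2}\mu=\e^{2it}\mu$ has positive real part along the arc. Its imaginary part is negative at $t=0$ and positive at $t=\pi/8$. At some $t>0$ it therefore equals a positive number, which we take as $1/r'$. Then \eqref{eq:wavedet} vanishes at a point with $\Re\sigma=\sin t>0$.
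\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The determinant \eqref{eq:wavedet} is analytic for $\Re\sigma>0$ and tends to $1$ as $\sigma\to+\infty$. By Hurwitz's theorem, its zero persists under small locally uniform perturbations.

If $\chi<\infty$, apply Proposition~\ref{prop:wave} at the given Prandtl number. If $\chi=\infty$, apply it at $\Pra=0$. The zero then persists for the rigid kernel whenever $\Pra$ is less than an absolute constant $\Pra_0$. In either case, choose $a>0$ small and then $H$ large. The measure
\[
 \beta=-\frac1{\Pra\,a^2}\sum_jr_j\delta_{z_j}
\]
satisfies condition (ii) of Proposition~\ref{prop:criterion} with $R_1=1$. It satisfies (i) by Lemma~\ref{lem:screen} with $b_\pm=0$. Approximating it by strictly negative polynomials completes the proof.
\end{proof}

\appendix

\section{Properties of the Green's function}\label{app:kernel}

This appendix contains the proof of Lemma~\ref{lem:kernel}. Put $\mathcal E(f)=\|f'\|^2+a^2\|f\|^2$. Under \eqref{eq:wall}, integration by parts gives
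\begin{align*}
 \langle(L+\sigma)\theta,\theta\rangle&=\mathcal E(\theta)+\sum B|\theta|^2+\sigma\|\theta\|^2,\\
 \langle(L+\sigma/\Pra)Lw,w\rangle&=\|Lw\|^2+\sum\chi|w'|^2+\frac\sigma\Pra\mathcal E(w).
\end{align*}
The sums run over the walls, and a term with infinite coefficient is absent.

Let $c$ be the lowest eigenvalue of $-D^2$ with the thermal conditions. It is positive because the walls are not both insulating, and it is at most the lowest Dirichlet eigenvalue. For $\Re\sigma\ge0$ the two Green's operators thus exist, and
\[
 \|g\|\le|\sigma+a^2+c|^{-1},\qquad\|G\|\le(a^2+c)^{-2}.
\]
This proves (b). The kernel $-\frac12s_\sigma(|z-z'|)$ is a fundamental solution of $\cP_\sigma$. It differs from $K$ by a homogeneous solution in $z$. The coefficients of that solution satisfy an invertible linear system, analytic in $(\sigma,a)$, whose right side is entire in $z'$. This proves (a).

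For (c), use $|f(z)|^2\le2\mathcal E(f)/a$, which holds for $a,H\ge1$. For $\theta=g(\cdot\,,z')$ we have $\mathcal E(\theta)\le\theta(z')$. Hence $\mathcal E(\theta)\le2/a$ and $\|\theta\|^2\le2a^{-3}$. For $w=G\theta$ we have $\mathcal E(w)\le a^{-2}\|Lw\|^2\le a^{-6}\|\theta\|^2$. Therefore $|w(z)|^2\le4a^{-10}$.

For (d), we use two classical facts \cite{GK}. The Green's function of a positive second-order Sturm--Liouville operator with separated boundary conditions is totally nonnegative. A composition of totally nonnegative kernels is totally nonnegative. So $g$ has this property, and it remains to treat $G$. For stress-free walls, $G$ is the square of the Dirichlet Green's function of $L$. Adding friction at $z=H$ adds $\chi|w'(H)|^2$ to the quadratic form, and so replaces $G$ by
\begin{equation}\label{eq:friction}
 G^\chi=G-\frac{\chi\,u\otimes u}{1+\chi m},\qquad
 u(z)=\lim_{t\downarrow0}\frac{G(z,H-t)}t,\qquad m=\lim_{t\downarrow0}\frac{G(H-t,H-t)}{t^2}>0 .
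\end{equation}
For increasing tuples $X$ and $Y$ of interior points,
\[
 (1+\chi m)\det G^\chi(X,Y)=\det G(X,Y)+\chi\det\begin{pmatrix}G(X,Y)&u(X)\\u(Y)^T&m\end{pmatrix}.
\]
The last determinant is a limit of positive multiples of minors of $G$. Hence $G^\chi$ is totally nonnegative, also in the limit $\chi\to\infty$. The same step at the other wall finishes the proof.\qed

\section{The limit of large depth}\label{app:deep}

This appendix contains the proof of Lemma~\ref{lem:deep}. By reflection, it is enough to consider the upper cell.

As a function of $z$, the difference $C-C^\infty$ is a homogeneous solution that vanishes at $0$ with two derivatives. Such solutions are spanned by $s_\sigma,s_\sigma',s_\sigma''$. The coefficients are determined by the wall data of $C^\infty(\cdot\,,z')$. By \eqref{eq:Cinf}, these data are combinations of $s_\sigma(z'),s_\sigma'(z'),s_\sigma''(z')$. This gives the representation in (a). At $\sigma=0$ it holds for all $a\ge0$ and $H>0$, with continuous coefficients, by Lemma~\ref{lem:cell}.

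Now let $(\sigma,a)$ be near a compact subset of $\{0\}\times(0,\infty)$. The wall data just mentioned are exponentially small in $H$. Choose a basis $e_1,e_2,e_3$ of solutions of $\prod_j(D-\kappa_j)e=0$. Add to each $e_i(z-H)$ the decaying solution that cancels its value and first two derivatives at $0$. The resulting functions are exponentially small for bounded $z$. Their wall data converge to those of the $e_i$ at a wall placed at the origin.

It remains to show that this limiting $3\times3$ matrix is invertible. At $\sigma=0$, let $e$ be a quadratic polynomial times $\e^{az}$, and suppose that it satisfies the upper wall conditions at the origin. Then $\theta=c\,\e^{az}$, and the thermal condition gives $c=0$. Thus $e=c'z\e^{az}$, and the mechanical condition gives $c'=0$. The normalized wall parameters $\alpha_i,\gamma_i$ range over a compact set. So the inverse is bounded uniformly in the wall and for nearby $(\sigma,a)$. This proves (a).

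Part (a) gives (b) for $a$ in compact subsets of $(0,\infty)$. For $a\ge1$, Lemma~\ref{lem:kernel}(c) and \eqref{eq:Cpos} give $0\le a^2C(x,x)\le2a^{-3}$. For $a\le1$, put $h=\min(H,1/a)$. Scaling gives
\[
 C_{a,H}(x,x)=h^5\,C_{ah,H/h}(x/h,x/h),
\]
with rescaled wall parameters on the right. The pair $(ah,H/h)$ lies in $[0,1]\times\{1\}$ or in $\{1\}\times[1,\infty)$. The coefficients $c_{ij}$ are bounded on both sets, by continuity and (a). Since $C^\infty(\delta,\delta)\le\delta^5/20$ and $s^{(i)}(\delta)=O(\delta^3)$ for $i\le2$ and $\delta\le2$, we obtain $C_{a,H}(x,x)=O(1)$. Thus $a^2C(x,x)$ is uniformly small as $a\to0$ and as $a\to\infty$. The same is true of $x^3F(ax)$, which proves (b).\qed

\end{document}
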